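\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\GG{\mathbb G}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\bu{\mathbf u}
\newcommand\be{\mathbf e}
\newcommand\one{\mathbf 1}
\newcommand\jp[1]{\langle #1\rangle}

\begin{document}

\title[Optimal rate for games with major and minor players]{The Optimal Rate for Approximate Nash Equilibria in Mean Field Games with Major and Minor Players}
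\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carmona and Zhu showed that their limiting problem for mean field games with major and minor players yields Nash equilibria of the game with $N$ minor players, up to an error of order $N^{-1/(d+4)}$. In their theorem the volatilities are constant, deviations obey a moment bound, and the major player observes only his own noise. We prove the bound $CN^{-1/\max(d,4)}$ against deviations which observe all the noises, and we show that this order is optimal in every dimension. The volatilities may be controlled and degenerate, and no convexity, differentiability or decoupling field is needed. For coercive costs the bound is uniform over all square integrable deviations. The main step is a propagation of chaos estimate for particles driven by a common It\^o process which may depend on their individual noises.
\end{abstract}

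\maketitle

\section{Introduction}

A mean field game \cite{HMC,LL} is useful as a model for a large finite game to the extent that its solution leaves each player little to gain by deviating. When the population contains a major player, as in the models introduced by Huang \cite{Huang}, this is a more delicate matter, since a single deviation can move the whole population.

Carmona and Zhu \cite{CZ} formulated a limiting problem which takes this effect into account. Their central result \cite[Theorem 4.1]{CZ} says that its solution gives a $\rho(\kappa)N^{-1/(d+4)}$-Nash equilibrium in open-loop controls. Here $d$ is the dimension of a minor player's state, and $\kappa$ bounds a moment of the deviation, of order $d+5$ for the major player. They assume constant volatilities, convex Hamiltonians and a Lipschitz decoupling field. They also require the deviations of the major player to be adapted to his own noise, so that he cannot react to the realized population.

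The rate $N^{-1/2}$ is known under structural assumptions. See Nourian and Caines \cite{NC} and Huang and Tang \cite{HT} for coefficients which depend linearly on the measure, and Carmona and Wang \cite{CW} for finite state spaces and Lipschitz feedback deviations. For general Lipschitz interactions, Zimper et al.\ \cite{Z} allow non-constant volatilities and prove convergence for a leader who uses a Lipschitz feedback. One can also insert the estimate of Fournier and Guillin \cite{FG} into the proof in \cite{CZ}. This routine change gives the exponent $1/\max(d,4)$, with a logarithmic loss when $d=4$, and leaves all the restrictions in place. For controls which observe all the noises, the closest sharp result we know is that of Munoz \cite{Munoz}, which answers a question of \cite{DDJ}. It concerns cooperative control on the torus with costs Lipschitz for the $1$-Wasserstein distance, and it uses the smoothing effect of a constant nondegenerate noise.

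In this paper we prove that the Nash error is at most of order
\[
\epsilon_N=N^{-1/\max(d,4)}.
\]
Theorem \ref{th:main} goes beyond \cite{CZ}, and beyond its combination with \cite{FG}, in four ways. First, every player, including the major one, may deviate to a control which depends on all the noises. Second, for coercive costs the parameter $\kappa$ disappears. Third, we need only Lipschitz conditions on the data and a moment of order $q>4$ of the limiting controls. Fourth, the order $\epsilon_N$ is attained in every dimension, and for $d\ge4$ the exponent cannot be improved even under all the assumptions of \cite{CZ}. As in \cite[Theorem 4.1]{CZ}, a solution of the limiting problem is taken as given.

The first point is the main difficulty. The state of a fully informed major player depends on the noises of the minor players and enters their drifts and volatilities, so the conditional independence behind the classical coupling is lost. We approximate his path by adapted processes with finitely many possible trajectories. Each fixed trajectory produces conditionally independent particles, and a chaining argument shows that the freedom to select the trajectory costs only a constant factor.

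The model is that of \cite{CZ}. The states $X^{0,N}_t\in\RR^{d_0}$ and $X^{i,N}_t\in\RR^d$, $1\le i\le N$, start from fixed points $x^0_0$ and $x_0$ and solve
\begin{equation}\label{fo:finite}
\begin{cases}
dX^{0,N}_t=b_0(t,X^{0,N}_t,\mu^N_t,u^0_t)dt+\sigma_0(t,X^{0,N}_t,\mu^N_t,u^0_t)dW^0_t,\\
dX^{i,N}_t=b(t,X^{i,N}_t,\mu^N_t,X^{0,N}_t,u^i_t)dt+\sigma(t,X^{i,N}_t,\mu^N_t,X^{0,N}_t,u^i_t)dW^i_t,
\end{cases}
\end{equation}
where $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t}$ and the $W^i$ are independent Wiener processes. The controls $u^0$ and $u^i$ take values in nonempty Borel subsets $U_0$ and $U$ of Euclidean spaces. The costs of a profile $\bu=(u^0,\dots,u^N)$ are
\begin{align*}
J^{0,N}(\bu)&=\EE\Big[\int_0^Tf_0(t,X^{0,N}_t,\mu^N_t,u^0_t)dt+g_0(X^{0,N}_T,\mu^N_T)\Big],\\
J^{i,N}(\bu)&=\EE\Big[\int_0^Tf(t,X^{i,N}_t,\mu^N_t,X^{0,N}_t,u^i_t)dt+g(X^{i,N}_T,\mu^N_T,X^{0,N}_T)\Big].
\end{align*}

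Section \ref{se:prelim} contains the assumptions and recalls the limiting problem. The main theorem is stated and proved in Section \ref{se:nash}, and Section \ref{se:examples} gives the lower bounds. The propagation of chaos estimate does not involve the game and is proved separately in Section \ref{se:chaos}. It rests on a finite dimensional inequality established in the appendix.

\section{Preliminaries}\label{se:prelim}

\subsection{Notation and assumptions}
We work on the canonical product space of $(W^i)_{i\ge0}$. Let $\FF^0=(\mathcal F^0_t)$ and $\GG=(\cG_t)$ be the augmented filtrations of $W^0$ and of $(W^0,\dots,W^N)$. We write $\cW_p$ for the $p$-Wasserstein distance and $M_2(\mu)=(\int|x|^2d\mu)^{1/2}$. For a process $v$ we set
\[
\|v\|_p=\Big(\EE\Big[\Big(\int_0^T|v_t|^2dt\Big)^{p/2}\Big]\Big)^{1/p}.
\]
Constants $C$ never depend on $N$ or on the deviation under consideration. The coefficients are Borel functions, and the first two assumptions below are in force throughout.

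\smallskip\noindent(\textbf{H1}) The functions $b_0,\sigma_0,b,\sigma$ are Lipschitz in all variables other than $t$, uniformly in $t$, with the distance $\cW_2$ on measures. For one value of these variables they are square integrable in $t$.

\smallskip\noindent(\textbf{H2}) Let $\varphi$ be one of $f_0,g_0,f,g$, and let $z$ collect its state and control variables. Then
\begin{multline*}
|\varphi(t,z,\mu)-\varphi(t,z',\mu')|\\
\le C\big(1+|z|+|z'|+M_2(\mu)+M_2(\mu')\big)\big(|z-z'|+\cW_2(\mu,\mu')\big),
\end{multline*}
and $\varphi$ is integrable in $t$ for one value of $(z,\mu)$.

\smallskip\noindent(\textbf{H3}) For some $c>0$, the functions $f_0-c|u^0|^2$, $f-c|u|^2$, $g_0$ and $g$ are bounded below.

\smallskip
Assumption (H1) corresponds to (A1)--(A2) of \cite{CZ}. Assumption (H2) is (A3) of \cite{CZ} in the form in which it is used there: $M_2$ is the square root of the second moment, and the minor costs are also locally Lipschitz in the major player's state. The coercivity assumption (H3) is used only where stated. It holds for the linear quadratic models of \cite{CZ} with nonnegative state costs.

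\subsection{The limiting problem}
Let $\cA_0$ be the set of $U_0$-valued $\FF^0$-progressive controls with $\|\cdot\|_2<\infty$. Define $\cA$ in the same way with $U$ and the filtration of $(W^0,W^1)$. For $(u^0,u)\in\cA_0\times\cA$, solve
\begin{equation}\label{fo:limit}
\begin{cases}
dX^0_t=b_0(t,X^0_t,\mu_t,u^0_t)dt+\sigma_0(t,X^0_t,\mu_t,u^0_t)dW^0_t,\\
dX_t=b(t,X_t,\mu_t,X^0_t,u_t)dt+\sigma(t,X_t,\mu_t,X^0_t,u_t)dW^1_t,\\
\mu_t=\mathcal L(X_t|\mathcal F^0_t).
\end{cases}
\end{equation}
Initial conditions are always those of \eqref{fo:finite}. Let $J^0(u^0,u)$ be the major player's cost computed along $(X^0,\mu,u^0)$. For $v\in\cA$, let $\check X$ solve the second equation with $v$ in place of $u$ and with $(X^0,\mu)$ held fixed. Let $J(v;u^0,u)$ be the minor player's cost computed along $(\check X,\mu,X^0,v)$.

\begin{definition}
The pair $(u^0,u)$ solves the limiting problem if $u^0$ minimizes $J^0(\cdot,u)$ over $\cA_0$ and $u$ minimizes $J(\cdot\,;u^0,u)$ over $\cA$.
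\end{definition}

This is the two-player game of \cite[Section 2.3]{CZ} with its consistency condition imposed. Write $u=u(W^0,W^1)$ and set $u^i=u(W^0,W^i)$ for all $i\ge1$. We call $\bu=(u^0,u^1,\dots,u^N)$ the \emph{profile associated with} $(u^0,u)$.

\subsection{Auxiliary processes and standard estimates}
Fix $u\in\cA$. For an $\RR^{d_0}$-valued $\GG$-progressive process $h$ with $\|h\|_2<\infty$, define $X^{i,h}$, for all $i\ge1$, by
\begin{equation}\label{fo:aux}
\begin{cases}
dX^{i,h}_t=b(t,X^{i,h}_t,\mu^h_t,h_t,u^i_t)dt+\sigma(t,X^{i,h}_t,\mu^h_t,h_t,u^i_t)dW^i_t,\\
\mu^h_t=\mathcal L(X^{N+1,h}_t|\cG_T).
\end{cases}
\end{equation}
The conditioning amounts to integrating out $W^{N+1}$, so $\mu^h$ is $\GG$-adapted. Given $\cG_T$, each $X^{i,h}_t$ with $i>N$ has law $\mu^h_t$. We put $\nu^{N,h}_t=\frac1N\sum_{i=1}^N\delta_{X^{i,h}_t}$.

All these equations have unique solutions by Picard iteration, as in \cite[Proposition 7.2]{CZ}. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give, for $p\ge2$ and $0\le i\le N$,
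\begin{equation}\label{fo:moments}
\Big\|\sup_{t\le T}\big(|X^{i,N}_t|+M_2(\mu^N_t)\big)\Big\|_{L^p}\le C\big(1+\max_j\|u^j\|_p\big).
\end{equation}
Applied to the difference of two solutions and combined with (H2), they give
\begin{equation}\label{fo:lip}
|J^{i,N}(\bu)-J^{i,N}(\tilde\bu)|\le C\big(1+\max_j\|u^j\|_2+\max_j\|\tilde u^j\|_2\big)\max_j\|u^j-\tilde u^j\|_2 .
\end{equation}
Both bounds hold for arbitrary $\GG$-progressive profiles, and their analogues hold for the limiting equations and costs.

Finally, fix a point $a$ of the relevant control set. We write $v^{[\lambda]}$ for the control which agrees with $v$ until $\int_0^t|v_s-a|^2ds$ exceeds $\lambda$, and equals $a$ afterwards. All the norms $\|v^{[\lambda]}\|_p$ are finite, and $\|v-v^{[\lambda]}\|_2\to0$ as $\lambda\to\infty$.

\section{$\epsilon$-Nash Equilibria under Full Information}\label{se:nash}

\begin{definition}
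A deviation for player $i\in\{0,\dots,N\}$ is any $\GG$-progressive process $v$ with values in his control set and $\|v\|_2<\infty$. We write $(v,\bu^{-i})$ for the profile $\bu$ with $u^i$ replaced by $v$. The Nash error of $\bu$ is
\[
\cE_N(\bu)=\max_{0\le i\le N}\ \sup_v\ \big[J^{i,N}(\bu)-J^{i,N}(v,\bu^{-i})\big].
\]
\end{definition}

Thus $\bu$ is an open-loop $\epsilon$-Nash equilibrium if and only if $\cE_N(\bu)\le\epsilon$.

\begin{theorem}\label{th:main}
Assume (H1)--(H2). Let $\bu$ be the profile associated with $(u^0,u)\in\cA_0\times\cA$.

\noindent(i) Suppose that $(u^0,u)$ solves the limiting problem and that $\|u^0\|_q+\|u\|_q<\infty$ for some $q>4$. For every $p>2$ there is a constant $C$ such that, for all $N$ and all deviations $v$,
\begin{align*}
J^{0,N}(\bu)-J^{0,N}(v,\bu^{-0})&\le C(1+\|v\|_p^2)\,\epsilon_N,\\
J^{i,N}(\bu)-J^{i,N}(v,\bu^{-i})&\le C(1+\|v\|_2^2)\,\epsilon_N,\qquad1\le i\le N.
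\end{align*}

\noindent(ii) If (H3) holds in addition, then $\cE_N(\bu)\le CN^{-1/\max(d,4)}$ for all $N$.

\noindent(iii) Under (H3), with no further moment condition, $(u^0,u)$ solves the limiting problem if and only if $\cE_N(\bu)\to0$.
\end{theorem}

For the $\kappa$-admissible deviations of \cite{CZ}, part (i) gives the error $C(1+\kappa)\epsilon_N$. In the next two statements we assume that $\|u^0\|_q+\|u\|_q<\infty$ for some $q>4$, but not that $(u^0,u)$ is a solution.

We compare a deviation with controls of the limiting problem by freezing the extra noises, a device also used in \cite{Munoz}. After a modification on a null set, a deviation is a nonanticipative Borel functional of $(W^0,\dots,W^N)$. For the major player, fixing $(W^1,\dots,W^N)=\mathbf w$ gives a control $v^{\mathbf w}\in\cA_0$ for almost every $\mathbf w$. For player $1$, fixing $(W^2,\dots,W^N)=\mathbf w$ gives $v^{\mathbf w}\in\cA$. Integrating against Wiener measure, we set respectively
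\[
\bar J^0(v)=\int J^0(v^{\mathbf w},u)\,\PP(d\mathbf w),\qquad
\bar J(v)=\int J(v^{\mathbf w};u^0,u)\,\PP(d\mathbf w).
\]
In particular,
\begin{equation}\label{fo:freeze}
\bar J^0(v)\ge\inf_{\cA_0}J^0(\cdot,u),\qquad\bar J(v)\ge\inf_{\cA}J(\cdot\,;u^0,u).
\end{equation}

\begin{proposition}\label{pr:costs}
For every $p>2$ and all deviations $v$ of the players concerned,
\begin{align*}
|J^{0,N}(v,\bu^{-0})-\bar J^0(v)|&\le C(1+\|v\|_p^2)\,\epsilon_N,\\
|J^{1,N}(v,\bu^{-1})-\bar J(v)|&\le C(1+\|v\|_2^2)\,\epsilon_N.
\end{align*}
\end{proposition}

\begin{proof}
We may assume $p\le4$. Consider first the major player. Solve
\[
dh_t=b_0(t,h_t,\mu^h_t,v_t)dt+\sigma_0(t,h_t,\mu^h_t,v_t)dW^0_t,\qquad h_0=x^0_0,
\]
jointly with \eqref{fo:aux} for $i=N+1$. This system contains no stochastic integral with respect to $W^1,\dots,W^N$. Hence, for almost every $\mathbf w$, its section at $\mathbf w$ solves \eqref{fo:limit} for the pair $(v^{\mathbf w},u)$, with $W^{N+1}$ in place of $W^1$. By Fubini's theorem, $\bar J^0(v)$ is the cost computed along $(h,\mu^h,v)$.

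The drift and volatility of $h$ have $\|\cdot\|_p$-norms at most $C(1+\|v\|_p)$. Theorem \ref{th:chaos} below therefore gives
\begin{equation}\label{fo:usechaos}
\sup_{t\le T}\EE\,\cW_2^2(\nu^{N,h}_t,\mu^h_t)\le C(1+\|v\|_p^2)\,\epsilon_N^2 .
\end{equation}
Let $(X^{i,N})$ be the states under $(v,\bu^{-0})$, and put
\[
D(t)=\EE|X^{0,N}_t-h_t|^2+\frac1N\sum_{i=1}^N\EE|X^{i,N}_t-X^{i,h}_t|^2 .
\]
Then $\EE\,\cW_2^2(\mu^N_t,\mu^h_t)\le2D(t)+2\EE\,\cW_2^2(\nu^{N,h}_t,\mu^h_t)$. The two systems have the same controls and noises, so (H1) yields
\[
D(t)\le C\int_0^t\big(D(s)+\EE\,\cW_2^2(\nu^{N,h}_s,\mu^h_s)\big)ds .
\]
By Gronwall's inequality, $D(t)+\EE\,\cW_2^2(\mu^N_t,\mu^h_t)\le C(1+\|v\|_p^2)\epsilon_N^2$. The first bound now follows from (H2), the moment estimates and the Cauchy--Schwarz inequality.

For player $1$, take $h=X^0$ from \eqref{fo:limit}. Then $\mu^h=\mu$, and \eqref{fo:usechaos} holds with right side $C\epsilon_N^2$. Let $Y^1$ solve the second equation of \eqref{fo:limit} with control $v$ and with $(X^0,\mu)$ held fixed. Let $Y^i=X^{i,h}$ for $2\le i\le N$. Taking sections shows that $\bar J(v)$ is the cost along $(Y^1,\mu,X^0,v)$. Moreover,
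\[
\EE\,\cW_2^2\Big(\frac1N\sum_{i=1}^N\delta_{Y^i_t},\mu_t\Big)\le\frac2N\EE|Y^1_t-X^{1,h}_t|^2+C\epsilon_N^2\le C(1+\|v\|_2^2)\epsilon_N^2 .
\]
We conclude as before, using the states under $(v,\bu^{-1})$ and
\[
D(t)=\EE|X^{0,N}_t-X^0_t|^2+\EE|X^{1,N}_t-Y^1_t|^2+\frac1N\sum_{i=1}^N\EE|X^{i,N}_t-Y^i_t|^2 .\qedhere
\]
\end{proof}

Coercivity directly bounds the second moment of a profitable deviation, and we need slightly more for the major player. The following self-improvement argument is in the spirit of Gehring's lemma \cite{Gehring}.

\begin{lemma}\label{le:gehring}
Assume (H3) and write $I(v)=J^{0,N}(v,\bu^{-0})$. There are $p>2$ and $C$, independent of $N$, such that the infimum of $I$ over all deviations equals its infimum over those with $\|v\|_p\le C$.
\end{lemma}

\begin{proof}
Put $A=A(v)=\int_0^T|v_t-a|^2dt$. By \eqref{fo:lip}, the infimum of $I$ over the class $\{v:A(v)\le L\text{ a.s.}\}$ tends to $\inf I$ as $L\to\infty$. Fix $L\ge1$ and let $v$ be $1/L$-optimal in this class. It suffices to bound $\|v\|_p$ independently of $L$ and $N$. Comparison with the constant control $a$ and (H3) give $\EE A\le C$.

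Let $1\le\lambda\le L$. The control $v^{[\lambda]}$ lies in the same class, so $I(v)-I(v^{[\lambda]})\le1/\lambda$. The two controls produce the same states up to the switching time, which is smaller than $T$ exactly on $\{A>\lambda\}$. On this event the remaining cost of $v$ is at least $\frac c2(A-\lambda)-C$. The remaining cost of $v^{[\lambda]}$ is at most $CY$, where $Y=1+\sup_t(|X^{0,N}_t|^2+M_2(\mu^N_t)^2)$ is computed under $v^{[\lambda]}$. Thus
\[
\EE(A-\lambda)_+\le C\,\EE[Y\one_{A>\lambda}]+\frac C\lambda\le C\lambda\PP(A>\lambda)+\frac C\lambda\EE Y^2 .
\]
By \eqref{fo:moments} with exponent $4$, we have $\EE Y^2\le C(1+\EE(A\wedge\lambda)^2)$. Hence
\[
\EE(A-\lambda)_+\le\frac{C_1}\lambda\big(1+\EE(A\wedge\lambda)^2\big).
\]
This also holds for $\lambda>L$, where the left side vanishes. Multiply by $\lambda^{\gamma-1}$, with $0<\gamma\le1/2$, and integrate over $\lambda\ge1$. We obtain
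\[
\frac{\EE A^{1+\gamma}}{\gamma(1+\gamma)}-\frac{\EE A}\gamma\le C_1\big(2+3\,\EE A^{1+\gamma}\big).
\]
All terms are finite since $A\le L$. For $\gamma$ small in terms of $C_1$ it follows that $\EE A^{1+\gamma}\le C$. Take $p=2+2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By symmetry it is enough to consider players $0$ and $1$. For (i), apply Proposition \ref{pr:costs} once to the deviation $v$ and once to the player's original control, and use \eqref{fo:freeze}.

Now assume (H3). For any pair define
\[
\cE(u^0,u)=\max\Big\{J^0(u^0,u)-\inf_{\cA_0}J^0(\cdot,u),\ J(u;u^0,u)-\inf_\cA J(\cdot\,;u^0,u)\Big\},
\]
which vanishes exactly at solutions. Suppose that $\|u^0\|_q+\|u\|_q<\infty$. A profitable deviation of a minor player satisfies $\|v\|_2\le C$ by (H3). For the major player, Lemma \ref{le:gehring} lets us assume $\|v\|_p\le C$. The argument for (i) then gives
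\[
\cE_N(\bu)\le\cE(u^0,u)+C\epsilon_N,
\]
which proves (ii).

Applying Proposition \ref{pr:costs} to fixed controls in $\cA_0$ or $\cA$ with $\|v\|_4<\infty$, which are dense, gives $\liminf\cE_N(\bu)\ge\cE(u^0,u)$. Thus $\cE_N(\bu)\to\cE(u^0,u)$ on a dense set of pairs. On a $\|\cdot\|_2$-bounded set of profiles, (H3) confines profitable deviations to a bounded set. By \eqref{fo:lip}, $\cE_N$ is therefore Lipschitz there for the norm $\max_j\|\cdot\|_2$, uniformly in $N$. The same is true of $\cE$. So the convergence extends to all pairs, and (iii) follows.
\end{proof}

The profile in \cite{CZ} is generated by feedback functions. In the proof given there, the resulting control processes of the other players are held fixed during a deviation. This profile is covered as well.

\begin{corollary}
In Theorem \ref{th:main}(i), suppose that $u^0_t=\varphi_0(t,X^0_t)$ and $u_t=\varphi(t,X^0_t,X_t)$, where the random fields $\varphi_0,\varphi$ are $\FF^0$-progressive and uniformly Lipschitz in the states. Let $\tilde\bu$ be the control processes obtained by using these feedbacks in \eqref{fo:finite}. Then (i) and (ii) hold for $\tilde\bu$.
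\end{corollary}

\begin{proof}
Absorb the feedbacks into the coefficients, which remain Lipschitz. The Gronwall argument of Proposition \ref{pr:costs}, with $h=X^0$, shows that each state is within $C\epsilon_N$ of $X^0$ or $X^{i,h}$ in $L^2$. Hence $\max_i\|\tilde u^i-u^i\|_2\le C\epsilon_N$. Apply \eqref{fo:lip} for (i), and the Lipschitz property of $\cE_N$ for (ii).
\end{proof}

\section{Concrete Examples: Optimality of the Rate}\label{se:examples}

We use two classical obstructions to the convergence of empirical measures, namely quantization and a gap in the support; see \cite{FG}. Costs given by the distance to a target measure serve a similar purpose in \cite{DDJ,Munoz}. In this section the initial states are zero, the controls and the major state are scalar, and $W^i$ is $d$-dimensional for $i\ge1$. We write $\be$ for the first basis vector of $\RR^d$.

\subsection{The exact order}

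\begin{proposition}\label{pr:lower}
For every $d\ge1$ there is a game satisfying (H1)--(H3) whose limiting problem has a unique solution, with moments of all orders, such that $\cE_N(\bu)\ge c\,\epsilon_N$ for some $c>0$ and all large $N$.
\end{proposition}

\begin{proof}
Take $T=2$, $U_0=U=\RR$ and
\[
dX^i_t=\one_{t>1}u^i_t\,\be\,dt+\one_{t\le1}dW^i_t,\qquad f=u^2,\qquad g=(|x\cdot\be|-1)^2 .
\]
Let $y=W^1_1\cdot\be$ and $a=\int_1^2u_tdt$. The cost of a minor player is pathwise at least $a^2+(|y+a|-1)^2$. So his unique optimal control is $u_t=\frac12(\operatorname{sign}y-y)\one_{t>1}$. The law $\nu$ of his terminal state has a bounded density and gives mass $1/2$ to each of the half-spaces $\{\pm x\cdot\be\ge1/2\}$. For the major player take
\[
dX^0_t=u^0_tdt,\qquad f_0=|u^0|^2,\qquad g_0(x^0,\mu)=|x^0-\cW_2(\mu,\nu)| .
\]
His unique optimal control in the limit is $u^0=0$.

Let $D_N=\cW_2(\mu^N_2,\nu)$. For small $c$, the balls of radius $cN^{-1/d}$ around any $N$ points carry at most half of the mass of $\nu$. Hence $D_N\ge c'N^{-1/d}$. Also $D_N^2\ge|B/N-1/2|$, where $B$ is the binomial number of players in the first half-space. By the central limit theorem there is $c_1>0$ such that $s=c_1\epsilon_N$ satisfies $\PP(D_N\ge s)\ge2/3$ for large $N$. The constant deviation $v=s/2$ lowers the major player's cost by
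\[
\EE\big[D_N-|s-D_N|\big]-\frac{s^2}2\ge\frac s3-\frac{s^2}2 .\qedhere
\]
\end{proof}

\begin{remark}
Assumption (H3) cannot be omitted from Theorem \ref{th:main}(ii). In the same example take $f_0=0$ and $g_0=-x^0\,\cW_2(\mu,\nu)$. The same pair solves the limiting problem, but large constant deviations give $\cE_N(\bu)=\infty$ for every $N$.
\end{remark}

\subsection{The exponent under the assumptions of \cite{CZ}}

\begin{proposition}
Let $d\ge4$ and $\rho>1/d$. There is a game satisfying all the assumptions of \cite[Theorem 4.1]{CZ} in which, for all large $N$, a minor player gains at least $N^{-\rho}$ by a constant deviation in $[0,1]$.
\end{proposition}

\begin{proof}
Let $\nu$ be the standard Gaussian law on $\RR^d$. Fix a smooth $\chi\ge0$, not identically zero, with compact support in $(0,1)^d$. For a dyadic cube $Q\subset[0,1]^d$, let $\chi_Q$ be $\chi$ composed with the homothety mapping $Q$ onto $[0,1]^d$. Define
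\[
F(\mu)=c_0\sum_{k\ge1}\frac{2^{-k}}{k^2}\sum_{Q\text{ of side }2^{-k}}\Big[\Big(\Big(\int\chi_Q\,d(\mu-\nu)\Big)^2+|Q|^2\Big)^{1/2}-|Q|\Big].
\]
The $k$-th term vanishes at $\nu$ and is continuously differentiable in the sense of Lions. Its derivative is $c_0k^{-2}2^{-k}\sum_Qt_Q\nabla\chi_Q$ with $|t_Q|\le1$, which is bounded by $Cc_0k^{-2}$. So $F$ is differentiable and, for small $c_0$, it is $1$-Lipschitz for $\cW_1$. If $\mu$ is supported by $N$ points, take the least $k$ with $2^{kd}\ge2N$. At least half of the cubes of that generation have no atom in their interior, and for each of them the bracket is at least $c|Q|$. Hence
\[
F(\mu)\ge s_N:=cN^{-1/d}\big(\log(N+1)\big)^{-2}.
\]

Put $\Theta(\mu)=2\int x\cdot\be\,d\mu-F(\mu)$ and let $l\ge2$ be even. Take $T=1$, $U_0=\RR$, $U=[-1,1]$ and
\begin{gather*}
dX^0_t=u^0_tdt+dW^0_t,\qquad f_0=|u^0|^2,\qquad g_0=0,\\
dX^i_t=u^i_t\,\be\,dt+dW^i_t,\qquad f=u^l,\qquad g=(x\cdot\be)\,\Theta(\mu),
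\end{gather*}
with $f$ continued by its tangent lines outside $U$. The regularity, convexity and unique minimizer assumptions of \cite{CZ} hold by inspection. It remains to check (A7) and (A8) there, which ask for unique solvability of the forward-backward system, a Lipschitz decoupling field and a Lipschitz feedback for the major player.

In that system all adjoint processes vanish except possibly the minor player's. It equals $y_t\be$, where $y_t=\EE[\Theta(\mu_1)|\mathcal F^0_t]$. The control $u_t$ minimizes $uy_t+u^l$ over $U$, so it is $\FF^0$-adapted and $u_ty_t\le0$. With $a=\int_0^1u_tdt$, the measure $\mu_1$ is $\nu$ translated by $a\be$. Thus $0\le F(\mu_1)\le|a|$ and
\[
\EE a^2\le\EE[a\,\Theta(\mu_1)]=\EE\int_0^1u_ty_t\,dt\le0 .
\]
So $a=0$, $y=0$ and $u=0$. This is the unique solution, and the decoupling field and the feedbacks are zero.

In the finite game with zero controls, $\EE\,\Theta(\mu^N_1)\le-s_N$. If player $1$ uses a constant $v\in(0,1]$, then $\Theta(\mu^N_1)$ changes by at most $3v/N$. His gain is therefore at least $vs_N-v^l-Cv/N$. For $v^{l-1}=s_N/4$ and large $N$, this is at least $cs_N^{l/(l-1)}$. Choose $l$ with $l/(l-1)<\rho d$.
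\end{proof}

The feedback in Proposition \ref{pr:lower} is discontinuous, so that example lies outside the class considered in \cite{CZ}. For $d\le3$ we do not determine the best exponent within that smaller class.

\section{Propagation of Chaos with an Informed Major Particle}\label{se:chaos}

This section uses only (H1). Fix $u\in\cA$ with $\|u\|_q<\infty$, where $q>4$, and consider the processes \eqref{fo:aux}.

\begin{theorem}\label{th:chaos}
Let $2<p\le4$ and $h_t=h_0+\int_0^t\beta_sds+\int_0^t\gamma_sdW^0_s$, where $\beta$ and $\gamma$ are $\GG$-progressive and $\Lambda:=1+|h_0|+\|\beta\|_p+\|\gamma\|_p<\infty$. Then
\[
\sup_{t\le T}\EE\,\cW_2^2(\nu^{N,h}_t,\mu^h_t)\le C\Lambda^2\epsilon_N^2,
\]
where $C$ does not depend on $h$ or $N$.
\end{theorem}

We first state the inequality proved in the appendix. Put
\[
n=2N,\qquad\alpha=\frac{q-4}{8(q-2)}\in\Big(0,\frac18\Big),\qquad\theta=2-2\alpha,\qquad r_k=2^{-k},
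\]
and let $\bar k$ be the least integer $k\ge1$ with $r_k\le\epsilon_N$. For an $n$-tuple $x$ of vectors or numbers, write $|x|_s=(\frac1n\sum_i|x_i|^s)^{1/s}$. Let $\varsigma_1,\dots,\varsigma_N$ be independent uniform signs, and let $\varsigma_{N+i}=-\varsigma_i$. For $x\in(\RR^d)^n$ set
\[
w_\varsigma(x)=\cW_2\Big(\frac1N\sum_{\varsigma_i=1}\delta_{x_i},\ \frac1N\sum_{\varsigma_i=-1}\delta_{x_i}\Big).
\]
We write $w(x)$ for this quantity when $\varsigma_1=\dots=\varsigma_N=1$.

\begin{proposition}\label{pr:split}
Let $\cS_0=\{0\}$, and let $\cS_1,\dots,\cS_{\bar k}$ be nonempty deterministic subsets of $(\RR^d)^n$ with $\log\#\cS_k\le C_02^{(4-2\alpha)k}$. For $R>0$ put
\[
K_R=\Big\{x\in(\RR^d)^n:\ \min_{y\in\cS_k}|x-y|_q\le Rr_k^\theta\ \text{ for }0\le k\le\bar k\Big\}.
\]
Then, for every $l\ge1$,
\[
\Big\|\sup_{x\in K_R}w_\varsigma(x)\Big\|_{L^l}\le CR\,\epsilon_N,
\]
where $C$ depends only on $d,q,C_0,l$, and $\sup\emptyset=0$.
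\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:chaos}]
Fix $t\le T$ and $s\in(2,p)$. Write $\mathbf X(h)=(X^{i,h}_t)_{1\le i\le n}$.

\smallskip\noindent\emph{Step 1: dependence on the input.}
For two inputs $h,h'$, any $\GG$-stopping time $\tau\le T$ and any $i\ge1$, we claim that
\begin{equation}\label{fo:stab}
\EE\sup_{r\le\tau}|X^{i,h}_r-X^{i,h'}_r|^q\le C\,\EE\Big(\int_0^\tau|h_r-h'_r|^2dr\Big)^{q/2}.
\end{equation}
Since $\tau$ is $\cG_T$-measurable,
\[
\one_{r\le\tau}\cW_2^q(\mu^h_r,\mu^{h'}_r)\le\EE\big[\one_{r\le\tau}|X^{N+1,h}_r-X^{N+1,h'}_r|^q\,\big|\,\cG_T\big].
\]
The BDG and Gronwall inequalities then give \eqref{fo:stab}, first for $i=N+1$ and then for every $i$. To make all terms finite, stop first when $\int_0^\cdot(|h_r-h'_r|^2+\cW_2^2(\mu^h_r,\mu^{h'}_r))dr$ reaches a given level, and then let that level tend to infinity.

Put $D=|\mathbf X(h)-\mathbf X(h')|_q$ and $A=(\int_0^T|h_r-h'_r|^2dr)^{1/2}$. Stopping when $\int_0^\cdot|h_r-h'_r|^2dr$ exceeds $\lambda^2$, we obtain
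\[
\EE[D^q\one_{A\le\lambda}]\le C\,\EE(A\wedge\lambda)^q,\qquad\lambda\ge0 .
\]
The case $\lambda=0$ shows that
\begin{equation}\label{fo:local}
\mathbf X(h)=\mathbf X(h')\quad\text{a.s.\ on the event }\{h=h'\}.
\end{equation}
For $\lambda>0$ we get $\PP(D>\lambda)\le\PP(A>\lambda)+C\lambda^{-q}\EE(A\wedge\lambda)^q$. As in Lenglart's inequality \cite{Lenglart}, we integrate against $\lambda^{s-1}d\lambda$ and use $s<q$. This yields
\begin{equation}\label{fo:stabs}
\big\||\mathbf X(h)-\mathbf X(h')|_q\big\|_{L^s}\le C\|h-h'\|_s .
\end{equation}
Since $\EE|\mathbf X(0)|_q^q\le C$, we also have $\||\mathbf X(h)|_q\|_{L^s}\le C\Lambda$.

\smallskip\noindent\emph{Step 2: adapted discretization of $h$.}
Divide $[0,T]$ into $m\ge2$ equal intervals. Let $\bar h$ be the step process equal on each interval to the value of $h$ at its left endpoint. Then
\[
\|h-\bar h\|_p\le C\Lambda m^{-1/2}.
\]
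For the drift part this follows from the Cauchy--Schwarz inequality. The martingale part of $h-\bar h$ is the $L^2(0,T)$-valued integral $\int_0^T\one_{[r,r^+)}(\cdot)\gamma_rdW^0_r$, where $r^+$ is the first grid point after $r$. Its quadratic variation is at most $\frac Tm\int_0^T|\gamma_r|^2dr$, and the BDG inequality in Hilbert space applies.

Next replace each value $z$ of $\bar h$ by a nearest point of $(\Lambda/m)\mathbb Z^{d_0}$ if $|z|\le\Lambda m^{s/(p-s)}$, and by $0$ otherwise. Since $\|\sup_r|h_r|\|_{L^p}\le C\Lambda$, this changes the process by at most $C\Lambda/m$ in $\|\cdot\|_s$. The result is adapted, and its paths lie in a deterministic set with at most $e^{Cm\log m}$ elements.

Take $m=\lceil2^{(4-3\alpha)k}\rceil$. We obtain adapted processes $h^k$, with paths in deterministic finite sets $\mathcal H_k$, such that
\[
\log\#\mathcal H_k\le C_02^{(4-2\alpha)k},\qquad\|h-h^k\|_s\le C\Lambda r_k^{\theta+\alpha/2}.
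\]
By \eqref{fo:stabs}, the random variable
\[
S=|\mathbf X(h)|_q+\sum_{k=1}^{\bar k}r_k^{-\theta}|\mathbf X(h)-\mathbf X(h^k)|_q
\]
satisfies $\|S\|_{L^s}\le C\Lambda$.

\smallskip\noindent\emph{Step 3: symmetrization.}
Define the random sets $\cS_k=\{\mathbf X(a):a\in\mathcal H_k\}$ for $k\ge1$, the corresponding sets $K_R$, and $\Xi_R=\sup_{x\in K_R}w(x)$. This is an upper semicontinuous function of finitely many random vectors, so it is measurable. By \eqref{fo:local}, $\mathbf X(h^k)\in\cS_k$ almost surely. Hence $w(\mathbf X(h))\le\Xi_R$ on $\{S\le R\}$.

For a deterministic path $a$, the flow $\mu^a$ is $\FF^0$-adapted, and $X^{i,a}_t=\Phi^a(W^0,W^i)$ for a measurable map $\Phi^a$ which does not depend on $i$. Exchanging $W^i$ and $W^{N+i}$ preserves $\PP$, and it exchanges the coordinates $i$ and $N+i$ in every element of every $\cS_k$. So $\Xi_R$ has the law of $\sup_{K_R}w_\varsigma$, with signs independent of the noises. Proposition \ref{pr:split}, applied conditionally on the noises, gives $\|\Xi_R\|_{L^{2l}}\le C_lR\epsilon_N$.

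Choose $l$ with $s(1-1/l)>2$. By the inequalities of H\"older and Markov,
\[
\EE\,w(\mathbf X(h))^2\le\EE\,\Xi_\Lambda^2+\sum_{j\ge1}\|\Xi_{2^j\Lambda}\|_{L^{2l}}^2\,\PP(S>2^{j-1}\Lambda)^{1-1/l}\le C\Lambda^2\epsilon_N^2 .
\]
Finally, $\nu^{N,h}_t$ is $\cG_T$-measurable, while the empirical measure of the last $N$ coordinates of $\mathbf X(h)$ has conditional mean $\mu^h_t$. Convexity of $\cW_2^2$ gives $\cW_2^2(\nu^{N,h}_t,\mu^h_t)\le\EE[w(\mathbf X(h))^2|\cG_T]$, and the theorem follows.
\end{proof}

\section{Appendix: A Uniform Bound for Random Splittings}

We prove Proposition \ref{pr:split}. The bound on $\cW_2^2$ by test functions with Lipschitz gradient is Rio's inequality, extended to all dimensions by Bo{\l}botowski and Bouchitt\'e \cite{BB}. We include a proof because we also need the gradient to be small on the sample. Second order regularity of dual potentials is combined with chaining in the study of empirical transport costs; see \cite{MNW}. Symmetrization, localization by scaling and chaining are standard tools for empirical processes \cite{BLM}.

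Let $\zeta$ be a standard Gaussian vector in $\RR^n$. We use Gaussian concentration \cite[Theorem 5.5]{BLM}: if $\Phi$ is $L$-Lipschitz, then $\EE e^{\lambda(\Phi(\zeta)-\EE\Phi(\zeta))}\le e^{\lambda^2L^2/2}$ for all real $\lambda$. Consequently the centered variable has $L^l$ norm at most $C_lL$, and the maximum of $M$ such centered variables has mean at most $L\sqrt{2\log M}$.

\subsection{A lemma for dimension four}
The following lemma is needed only when $d=4$, where the cruder estimate used in the other dimensions gives the same contribution at every scale.

\begin{lemma}\label{le:four}
Let $\nu$ be a finite measure on $B(0,2)\subset\RR^d$, and put $m_k(z)=r_k^{-d}\nu(B(z,2r_k))$ for $k\ge1$. There are numbers $\omega_k\ge0$ with $\sum_k\omega_k\le C\nu(\RR^d)^{1/2}$ such that
\[
\EE\sup_v\int v\sqrt{m_k}\,\xi\,dz\le C\delta+r_k\omega_k
\]
for every $\delta>0$ and every measurable random field $\xi\ge0$ with $\sup_z\EE\xi(z)^2\le1$. The supremum is over $1$-Lipschitz functions $v\ge0$ with $\int v^2d\nu\le\delta^2$, and $C$ depends only on $d$.
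\end{lemma}

\begin{proof}
Fix $a\in[0,4)^d$. For $j\ge1$ consider the grid of cubes of side $\ell_j=8r_j$ with a vertex at $a$. Let $p_j=\nu(Q)/|Q|$ on each such cube $Q$. All the $p_j$ vanish outside a fixed ball $B$. Put $s_j=\int\sqrt{p_j}$, so that $s_1\le C\nu(\RR^d)^{1/2}$. For $j\ge k$ let
\[
H_{kj}=\frac{(\sqrt{p_k}-\sqrt{p_j})^2}{\sqrt{p_k}}\one_{p_k>0}.
\]
Since $p_k$ is the average of $p_j$ on each cube of generation $k$, we have $\int H_{kj}=2(s_k-s_j)$. In particular $(s_j)$ is nonincreasing. Distinguishing whether or not $p_j\ge p_k/4$, we also see that $\sqrt{p_k}\le2\sqrt{p_j}+4H_{kj}$.

Where $v(z)>0$, let $j(z)$ be the least $j\ge k$ with $v(z)\ge2\sqrt d\,\ell_j$. If $j(z)>k$, then $v(z)<4\sqrt d\,\ell_{j(z)}$. Hence, on $\{v>0\}$,
\begin{equation}\label{fo:point}
v\sqrt{p_k}\le2v\sqrt{p_{j(z)}}+C\sum_{j>k}r_jH_{kj}.
\end{equation}
Suppose that $j(z)=j$ and that $y$ lies in the same cube of generation $j$ as $z$. Then $v(z)\le2v(y)$. If $j>k$, we also have $\sqrt d\,\ell_j\le v(y)\le5\sqrt d\,\ell_j$, and for a given $y$ this holds for at most three values of $j$. Summing over cubes and over $j\ge k$, we get
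\[
\int_{v>0}v(z)^2p_{j(z)}(z)\,dz\le16\int v^2d\nu .
\]
Multiply \eqref{fo:point} by $\xi$, integrate, and use the Cauchy--Schwarz inequality on $B$ for the first term. This gives
\[
\EE\sup_v\int v\sqrt{p_k}\,\xi\,dz\le C\delta+r_k\omega_k(a),\qquad\omega_k(a)=C\sum_{i\ge1}2^{-i}(s_k-s_{k+i}).
\]
By telescoping, $\sum_k\omega_k(a)\le C\sum_ii2^{-i}s_1\le C\nu(\RR^d)^{1/2}$.

For a proportion $2^{-d}$ of the shifts $a$, the ball $B(z,2r_k)$ lies in a single cube of generation $k$. So $\sqrt{m_k(z)}$ is at most $C$ times the average of $\sqrt{p_k(z)}$ over $a$. Averaging the last inequality over $a$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pr:split}}
By scaling we take $R=1$, and we may assume that $K=K_1$ is nonempty. Note that $|x|_q\le1$ on $K$. Functions and products of $n$-tuples are taken coordinatewise. We write
\[
\jp z=(1+|z|^2)^{1/2},\qquad\eta=\frac q4-1,\qquad G(a)=\frac1n\sum_{i=1}^n\zeta_ia_i .
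\]
As a function of $\zeta$, $G(a)$ has Lipschitz constant $n^{-1/2}|a|_2$. Also $n^{-1/2}\le\epsilon_N^2$.

Let $\cC$ be the set of $C^1$ functions $\phi$ on $\RR^d$ with $\phi(0)=0$, $|\nabla\phi(0)|\le2$ and $1$-Lipschitz gradient. They satisfy $|\nabla\phi(z)|\le C\jp z$ and $|\phi(z)|\le C\jp z^2$. Put
\[
\cC(x,\delta)=\{\phi\in\cC:|\nabla\phi(x)|_2\le\delta\},\qquad\delta_k=\epsilon_N+r_k^\theta .
\]
For $1\le k\le\bar k$ we have $\delta_k\le3r_k$.

\smallskip\noindent\emph{Step 1: reduction to a Gaussian supremum.}
Define a seminorm on $\RR^n$ by
\[
Z(a)=\sup\Big\{\frac1n\sum_ia_i\phi(x_i):\ x\in K,\ \phi\in\cC(x,\epsilon_N)\Big\}.
\]
We claim that
\begin{equation}\label{fo:dual}
\sup_{x\in K}w_\varsigma(x)\le\epsilon_N+8Z(\varsigma)/\epsilon_N .
\end{equation}
Take $x\in K$ with $w:=w_\varsigma(x)>\epsilon_N$. Match optimally the points $y$ of sign $-1$ with the points $y'$ of sign $+1$. The matched pairs form a cyclically monotone set. By Rockafellar's theorem there is a convex function $\psi$ with $y'\in\partial\psi(y)$ for each pair. Its Moreau envelope $\tilde\psi(z)=\inf_{z'}\{\psi(z')+|z-z'|^2/2\}$ is $C^{1,1}$, with $0\le D^2\tilde\psi\le I$ and $\nabla\tilde\psi(y+y')=y'$.

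The function $\phi(z)=\frac12\tilde\psi(2z)-\frac12|z|^2$ therefore has a $1$-Lipschitz gradient, equal to $(y'-y)/2$ at the midpoint of each pair. Expanding at the midpoint gives
\[
\phi(y')-\phi(y)\ge\tfrac14|y'-y|^2,\qquad\max(|\nabla\phi(y)|,|\nabla\phi(y')|)\le|y'-y| .
\]
Thus $\frac1n\sum_i\varsigma_i\phi(x_i)\ge w^2/8$ and $|\nabla\phi(x)|_2\le w$. The function $(\epsilon_N/w)(\phi-\phi(0))$ belongs to $\cC(x,\epsilon_N)$, since its gradient at $0$ has norm at most $\epsilon_N+|x|_2\le2$. So $Z(\varsigma)\ge\epsilon_Nw/8$, which proves \eqref{fo:dual}.

Realize the signs as $\varsigma_i=\operatorname{sign}(\zeta_i-\zeta_{N+i})$ for $i\le N$. Then $\varsigma=\sqrt\pi\,\EE[\zeta|\varsigma]$. Moreover $Z$ is $Cn^{-1/2}$-Lipschitz, because $|\phi(x)|_2\le C$ for $x\in K$ and $\phi\in\cC$. Jensen's inequality and Gaussian concentration give $\|Z(\varsigma)\|_{L^l}\le\sqrt\pi\,\EE Z(\zeta)+C_l\epsilon_N^2$. It remains to prove
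\begin{equation}\label{fo:goal}
\EE Z(\zeta)\le C\epsilon_N^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: smoothing.}
For $y\in\RR^d$ and $0<r\le1$, let $\phi_r(y)$ be the average of $\phi$ over $B_r(y):=B(y,r\jp y/2)$. Write the points of this ball as $z=y+r\jp ye$ with $|e|\le1/2$. There $\jp z\le2\jp y$. For $\phi\in\cC$ and $a\in\RR^d$, with averages taken over $B_r(y)$,
\begin{align}
|\phi_r(y)-\phi(y)|&\le r^2\jp y^2,\label{fo:s0}\\
\nabla\phi_r(y)\cdot a&=\operatorname{avg}\big[\nabla\phi(z)\cdot\big(a+r(\nabla\jp y\cdot a)e\big)\big],\label{fo:s1}\\
\partial_r\phi_r(y)&=\jp y\operatorname{avg}\big[\nabla\phi(z)\cdot e\big]
=\tfrac r2\jp y^2\operatorname{avg}\big[(\tfrac14-|e|^2)\Delta\phi(z)\big].\label{fo:s2}
\end{align}
The last equality is an integration by parts, and $|\Delta\phi|\le d$.

We estimate all such averages in one way. Fix $y\in(\RR^d)^n$, put $B_i=B_r(y_i)$, and fix kernels $\kappa_i$ on $B_i$ with $|\kappa_i|\le c_i$. For a scalar or vector field $V$, let $L_i(V)$ be the average of $V\cdot\kappa_i$ over $B_i$. Then $G(L(V))$ is the integral of $V$ against the Gaussian field $\frac1n\sum_i\zeta_i\kappa_i\one_{B_i}/|B_i|$. Computing the variance of this field, we get
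\begin{equation}\label{fo:field}
|G(L(V))|\le n^{-1/2}\int|V|\,\Sigma\,\xi\,dz,\qquad\Sigma^2=\frac1n\sum_i\frac{c_i^2}{|B_i|^2}\one_{B_i},
\end{equation}
where the random field $\xi\ge0$ does not depend on $V$ and $\EE\xi(z)^2\le1$. The integral is at most
\[
\Big(\int|V|^2\Sigma^2\jp z^{d+2\eta}dz\Big)^{1/2}\Big(\int\xi^2\jp z^{-d-2\eta}dz\Big)^{1/2}.
\]
The second factor has bounded expectation, and $|B_i|$ is a constant times $r^d\jp{y_i}^d$. Hence, for any deterministic class of fields $V$,
\begin{equation}\label{fo:width}
\EE\sup_V|G(L(V))|\le Cn^{-1/2}r^{-d/2}\sup_V\Big|\Big(c_i\jp{y_i}^\eta\sup_{B_i}|V|\Big)_i\Big|_2 .
\end{equation}

\smallskip\noindent\emph{Step 3: moving the points.}
Let $1\le k\le\bar k$ and $r\in\{r_k,r_{k-1}\}$. Fix $x,y$ with $|x|_q\le1$ and $|y-x|_q\le4r_k^\theta$. We claim that, with suprema over $\phi\in\cC(x,2\delta_k)$,
\begin{equation}\label{fo:move}
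\begin{aligned}
\sup_\phi|\phi_r(y)-\phi_r(x)|_2&\le Cr_k^{2+2\alpha},\\
\EE\sup_\phi|G(\phi_r(y)-\phi_r(x))|&\le Cn^{-1/2}r_k^{2+2\alpha-d/2}.
\end{aligned}
\end{equation}
Let $y^t=x+t(y-x)$ for $t\in[0,1]$. By \eqref{fo:s1}, $\frac d{dt}\phi_r(y^t)$ has the form $L(\nabla\phi)$ with $c_i=2|y_i-x_i|$. The numbers $a_i=\sup_{B_r(y^t_i)}|\nabla\phi|$ satisfy
\[
a_i\le|\nabla\phi(x_i)|+|y_i-x_i|+r\jp{y^t_i}.
\]
So $|a|_2\le Cr_k$ and $|a|_q\le C$. The definition of $\alpha$ gives $\frac14=\frac{4\alpha}2+\frac{1-4\alpha}q$, and interpolation yields $|a|_4\le Cr_k^{4\alpha}$. Since $\frac{1+\eta}q+\frac14=\frac12$, H\"older's inequality gives
\[
|c\jp{y^t}^\eta a|_2\le|c|_q\,|\jp{y^t}|_q^\eta\,|a|_4\le Cr_k^{\theta+4\alpha}=Cr_k^{2+2\alpha}.
\]
Integration in $t$ proves the first line of \eqref{fo:move} and, by \eqref{fo:width}, the second. This is the step where the smallness of $\nabla\phi$ on the sample pays for the choice of the configuration.

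\smallskip\noindent\emph{Step 4: refining the scale.}
Fix $x$ with $|x|_q\le1$ and define
\[
\Gamma_k(x)=\EE\sup_{\phi\in\cC(x,2\delta_k)}\big|G\big(\phi_{r_k}(x)-\phi_{r_{k-1}}(x)\big)\big| .
\]
We claim that
\begin{equation}\label{fo:refine}
\sum_{k=1}^{\bar k}\Gamma_k(x)\le C\epsilon_N^2 .
\end{equation}
For a set $I$ of indices, let $\Gamma_k^I$ be the same quantity with the coordinates outside $I$ of the argument of $G$ replaced by zero. Apply \eqref{fo:width} to the last expression in \eqref{fo:s2}, and integrate over $r\in[r_k,r_{k-1}]$. This gives
\begin{equation}\label{fo:crude}
\Gamma^I_k\le Cn^{-1/2}r_k^{2-d/2}\,|\jp x^{2+\eta}\one_I|_2 .
\end{equation}
The last factor is bounded because $4+2\eta<q$. The sum over $k$ is at most $Cn^{-1/2}$ if $d\le3$, and at most $Cn^{-1/2}\epsilon_N^{2-d/2}$ if $d\ge5$. In both cases \eqref{fo:refine} follows.

Let $d=4$. For $\varrho=1,2,4,\dots$, put $I_\varrho=\{i:\varrho\le\jp{x_i}<2\varrho\}$ and $\nu_\varrho=\frac1n\sum_{i\in I_\varrho}\delta_{x_i/\varrho}$. This measure has mass at most $C\varrho^{-q}$. So \eqref{fo:crude} gives $\Gamma_k^{I_\varrho}\le Cn^{-1/2}\varrho^{-\eta}$.

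For a second bound, apply \eqref{fo:field} to the middle expression in \eqref{fo:s2}, with $c_i=\jp{x_i}\one_{i\in I_\varrho}$. Let $m_k$ and $\omega^\varrho_k$ be given by Lemma \ref{le:four} for $\nu_\varrho$. For $r\in[r_k,r_{k-1}]$,
\[
\Sigma(\varrho z)\le C\varrho\,(r\varrho)^{-4}\nu_\varrho(B(z,r))^{1/2}\le C\varrho^{-3}r_k^{-2}\sqrt{m_k(z)} .
\]
The function $v(z)=|\nabla\phi(\varrho z)|/\varrho$ is $1$-Lipschitz, with norm at most $2\delta_k/\varrho$ in $L^2(\nu_\varrho)$. A change of variables gives
\[
\int|\nabla\phi|\,\Sigma\,\xi\,dz\le C\varrho^2r_k^{-2}\int v(z)\sqrt{m_k(z)}\,\xi(\varrho z)\,dz .
\]
We apply Lemma \ref{le:four}, integrate in $r$, and combine the result with the first bound:
\[
\Gamma^{I_\varrho}_k\le Cn^{-1/2}\Big(\min\{\varrho^{-\eta},\ \varrho\,\delta_k/r_k\}+\varrho^2\omega^\varrho_k\Big).
\]
The sum of the minimum over dyadic $\varrho$ is at most $C(\delta_k/r_k)^{\eta/(1+\eta)}$. These numbers have a bounded sum over $k\le\bar k$, because $\delta_k/r_k=2^k\epsilon_N+r_k^{\theta-1}$ and $\theta>1$. Also $\sum_\varrho\sum_k\varrho^2\omega^\varrho_k\le C\sum_\varrho\varrho^{2-q/2}<\infty$. This proves \eqref{fo:refine} for $d=4$.

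\smallskip\noindent\emph{Step 5: chaining.}
For each $x\in K$ choose $x^k\in\cS_k$ with $|x-x^k|_q\le r_k^\theta$. In particular $x^0=0$. Since gradients are $1$-Lipschitz,
\[
\cC(x,\epsilon_N)\subset\cC(x^k,\delta_k)\subset\cC(x,2\delta_k).
\]
For each pair $(y,y')$ of the form $(x^k,x^{k-1})$ with $x\in K$, define
\[
Y_k(y,y')=\sup_{\phi\in\cC(y,\delta_k)}G\big(\phi_{r_k}(y)-\phi_{r_{k-1}}(y')\big).
\]
For any $x$ giving rise to this pair, the argument of $G$ equals
\[
\big[\phi_{r_k}(x)-\phi_{r_{k-1}}(x)\big]+\big[\phi_{r_k}(x^k)-\phi_{r_k}(x)\big]-\big[\phi_{r_{k-1}}(x^{k-1})-\phi_{r_{k-1}}(x)\big].
\]
By \eqref{fo:move} and \eqref{fo:refine}, for every $x\in K$,
\begin{equation}\label{fo:means}
\sum_{k=1}^{\bar k}\EE Y_k(x^k,x^{k-1})\le C\epsilon_N^2+Cn^{-1/2}\sum_{k=1}^{\bar k}r_k^{2+2\alpha-d/2}\le C\epsilon_N^2 .
\end{equation}
By \eqref{fo:s0} and \eqref{fo:move}, each $Y_k(y,y')$ is a $Cn^{-1/2}r_k^2$-Lipschitz function of $\zeta$. Let $T_k$ be the maximum of $Y_k-\EE Y_k$ over the pairs of level $k$, of which there are at most $\#\cS_k\,\#\cS_{k-1}$. Gaussian concentration gives
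\[
\EE T_k\le Cn^{-1/2}r_k^2\,2^{(2-\alpha)k}=Cn^{-1/2}r_k^\alpha .
\]

Finally, for $x\in K$ and $\phi\in\cC(x,\epsilon_N)$, write
\[
\phi(x)=\phi_1(0)+\sum_{k=1}^{\bar k}\big[\phi_{r_k}(x^k)-\phi_{r_{k-1}}(x^{k-1})\big]+\big[\phi(x)-\phi_{r_{\bar k}}(x^{\bar k})\big].
\]
The first term is a bounded multiple of $(1,\dots,1)$. The last has $|\cdot|_2$-norm at most $C\epsilon_N^2$, by \eqref{fo:s0} and \eqref{fo:move}. Together with \eqref{fo:means}, this shows that
\[
Z(\zeta)\le C|G(1,\dots,1)|+\sum_{k=1}^{\bar k}T_k+C\epsilon_N^2\big(1+|\zeta|_2\big).
\]
Taking expectations proves \eqref{fo:goal}, and hence Proposition \ref{pr:split}. \qed

\end{document}
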